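\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\Lat}[1]{\mathrm{Lat}(#1)}

\title[TRO EQUIVALENCE OF REFLEXIVE ALGEBRAS]{TRO EQUIVALENCE OF REFLEXIVE ALGEBRAS:\\ AN ELEMENTARY PROOF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eleftherakis proved that TRO equivalence of two unital reflexive algebras amounts to the
existence of a $*$ isomorphism between the commutants of their diagonals which matches their
invariant projection lattices. We give a short proof of this theorem from the spectral theorem
and Zorn's lemma. It uses no structure theory of TRO's, no linking algebra, and neither the
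bicommutant theorem nor the automatic $w^*$ continuity of $*$ isomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

A \textbf{ternary ring of operators (TRO)} is a linear subspace $\cl M$ of $B(H_1,H_2)$ which is
closed under the product
$$(R,S,T)\mapsto RS^*T.$$

These spaces go back to Hestenes \cite{hes}, and Katavolos and Todorov \cite{kt} related them to
normalisers of reflexive algebras. Eleftherakis \cite{ele} used them to define {\em TRO
equivalence} of $w^*$ closed algebras, a relation which underlies later work on Morita
equivalence and stable isomorphism \cite{elejot}, \cite{ep}, \cite{kk}. His main result
\cite[Theorem 3.3]{ele} says that a complete invariant for TRO equivalence of unital reflexive
algebras is the commutant of the diagonal, together with the invariant projection lattice lying
inside it. Our purpose is to give a simpler proof of this result, in the same generality.

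In \cite{ele} the isomorphism of the commutants is obtained from a TRO in three stages. First an
isomorphism of projection lattices is found, using the subspace maps of Erdos \cite{erd} and the
structure theory in \cite[Theorem 2.10, Corollary 5.9]{kt}. Next the TRO is enlarged until it
generates both diagonals. Finally the lattice map is extended to a $*$ isomorphism by computing
the commutant of a linking algebra. For the converse one needs sufficiently many operators
intertwining a given $*$ isomorphism. These are obtained from the theorem that such an isomorphism
is $w^*$ continuous, followed by the bicommutant theorem applied to its graph. The later
treatments known to us, such as \cite{elejot} and \cite{kk}, quote the result from \cite{ele}.

In section 2 we replace the three stages by one. The isomorphism is defined on the given Hilbert
space, with the given TRO, by the formula $\theta(X)Tx=TXx$, and each of its properties is read
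off from this formula. In section 3 we prove the converse by constructing intertwiners directly.
No $w^*$ continuity of $\theta$ is quoted or proved: the only infinite sum involving $\theta$ is
controlled by Bessel's inequality.

The two devices we use are classical. The formula for $\theta$ is that of Arveson's lifting of
commutants \cite[Theorem 1.3.1]{arv} and of Rieffel's induction of intertwiners \cite{rif}.
The work closest to our section 2 is \cite[section 2]{elejot}, where an induction functor on
tensor products is shown to preserve invariant projection lattices; see also the remarks after
\cite[Theorem 2.10]{kt}. The statement of Lemma \ref{3.1} is known (\cite[8.5.32]{bm},
\cite[Lemma 3.1]{ele}). Our proof of it adapts the exhaustion argument familiar from the Hahn
decomposition and from the theory of normal functionals \cite[I.4]{dix}. The passage from that
lemma to TRO equivalence follows \cite{ele}. Our contribution is to show that these two devices,
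applied directly, prove the whole theorem without the theories just mentioned.

\bigskip

We now fix the notation and list the facts that will be used.

Hilbert spaces are complex and of arbitrary dimension. A set of vectors is \textbf{total} if its
linear span is dense. For a set $\cl X$ of operators, $[\cl X]$ denotes its $w^*$ closed linear
span. A set $\cl M\subset B(H_1,H_2)$ is \textbf{essential} if $\cl MH_1$ is total in $H_2$ and
$\cl M^*H_2$ is total in $H_1$.

Let $\cl A\subset B(H)$ be an algebra. Its \textbf{diagonal} is
$\Delta(\cl A)=\cl A\cap\cl A^*$, and $\Lat{\cl A}$ is the set of projections $L$ with
$L^\bot\cl AL=0$. We call $\cl A$ unital if it contains the identity operator $I$. A unital
algebra $\cl A$ is \textbf{reflexive} if it contains every operator $A$ such that $L^\bot AL=0$
for all $L\in\Lat{\cl A}$; it is then $w^*$ closed.

The commutant $\cl D'$ of a selfadjoint set $\cl D$ is a strongly closed unital $C^*$-algebra. It
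contains the spectral projections of its selfadjoint elements and the projection onto any closed
$\cl D$-invariant subspace. In particular $\Lat{\cl A}\subset\Delta(\cl A)'$. A unital
$C^*$-algebra is spanned by its unitaries, and $*$ isomorphisms of $C^*$-algebras are isometric.
Multiplication of operators is separately $w^*$ continuous, and bounded strongly convergent nets
are $w^*$ convergent.

\section{From a TRO to an isomorphism}

\begin{definition}[\cite{ele}]
Two $w^*$ closed algebras $\cl A\subset B(H_1)$ and $\cl B\subset B(H_2)$ are
\textbf{TRO equivalent} if some TRO $\cl M\subset B(H_1,H_2)$ satisfies
\begin{equation}\label{tro}
\cl A=[\cl M^*\cl B\cl M],\qquad \cl B=[\cl M\cl A\cl M^*].
\end{equation}
\end{definition}

In both directions of the theorem the lattices are handled by one identity. If $P,Q$ are
projections and $S,T\in B(H_1,H_2)$ satisfy $SP=QS$ and $TP=QT$, then
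\begin{equation}\label{lat}
Q^\bot(SAT^*)Q=S(P^\bot AP)T^*\qquad\text{for all }A\in B(H_1).
\end{equation}

\begin{proposition}\label{2.1}
Let $\cl A,\cl B$ be unital $w^*$ closed algebras and let $\cl M$ satisfy (\ref{tro}). Then there
is a $*$ isomorphism $\theta:\Delta(\cl A)'\to\Delta(\cl B)'$ with
$\theta(\Lat{\cl A})=\Lat{\cl B}$.
\end{proposition}
\textbf{Proof} A vector orthogonal to $\cl MH_1$ is annihilated by $\cl M^*$, hence by
$\cl B=[\cl M\cl A\cl M^*]$, which contains $I$. By this and symmetry, $\cl M$ is essential. The set
$\cl M^*\Delta(\cl B)\cl M$ is selfadjoint and lies in $\cl A$, so it lies in $\Delta(\cl A)$. In
particular $\cl M^*\cl M\subset\Delta(\cl A)$.

Consequently every unitary $U\in\Delta(\cl A)'$ satisfies
$$\langle TUx,SUy\rangle=\langle Tx,Sy\rangle\qquad(S,T\in\cl M,\;x,y\in H_1),$$
so $Tx\mapsto TUx$ extends to a linear isometry on $H_2$. Taking linear combinations, we get for
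each $X\in\Delta(\cl A)'$ an operator $\theta(X)\in B(H_2)$ with
\begin{equation}\label{int}
\theta(X)T=TX\qquad\text{for all }T\in\cl M.
\end{equation}
As $\cl MH_1$ is total, (\ref{int}) determines $\theta(X)$, and therefore $\theta$ is a unital
homomorphism. For $U$ unitary, $\theta(U)$ is an isometry with inverse $\theta(U^*)$, so
$\theta(U^*)=\theta(U)^*$. Thus $\theta$ preserves adjoints, and (\ref{int}) also gives
$T^*\theta(X)=XT^*$.

For $D\in\Delta(\cl B)$ and $S,T\in\cl M$ we now have
$$S^*\bigl(\theta(X)D-D\theta(X)\bigr)T=X(S^*DT)-(S^*DT)X=0.$$
Since $\cl MH_1$ is total, $\theta(X)\in\Delta(\cl B)'$. If $L\in\Lat{\cl A}$, then by (\ref{lat})
the projection $\theta(L)$ is invariant under $\cl M\cl A\cl M^*$, so $\theta(L)\in\Lat{\cl B}$.

The same construction for $\cl M^*$ gives $\rho:\Delta(\cl B)'\to\Delta(\cl A)'$ with
$\rho(Y)T^*=T^*Y$ and $\rho(\Lat{\cl B})\subset\Lat{\cl A}$. Then
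$\rho(\theta(X))T^*=T^*\theta(X)=XT^*$ for all $T\in\cl M$, so $\rho\circ\theta$ is the identity.
By symmetry so is $\theta\circ\rho$. $\qquad\Box$

\section{From an isomorphism to a TRO}

We turn to the converse. The first lemma supplies the operators which will make up the TRO.

\begin{lemma}\label{3.1}
Let $\cl C\subset B(H_1)$ and $\cl D\subset B(H_2)$ be unital $*$-algebras and let
$\theta:\cl C'\to\cl D'$ be a $*$ isomorphism. Then
$$\cl M_\theta=\{T\in B(H_1,H_2): TX=\theta(X)T\;\text{ for all }X\in\cl C'\}$$
is an essential TRO.
\end{lemma}
\textbf{Proof} Taking adjoints gives $\cl M_\theta^*=\cl M_{\theta^{-1}}$, and it follows that
$\cl M_\theta$ is a TRO. By symmetry it remains to show that no nonzero $y\in H_2$ is orthogonal
to $\cl M_\theta H_1$.

The projection onto $\overline{\cl Dy}$ lies in $\cl D'$, so it equals $\theta(E)$ for a nonzero
projection $E\in\cl C'$. Fix $x\in EH_1$ with $\|x\|>\|y\|$. By Zorn's lemma there is a maximal
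family $(E_i)$, possibly empty, of mutually orthogonal nonzero projections in $\cl C'$ such that
$$E_i\le E\quad\text{and}\quad\|E_ix\|\le\|\theta(E_i)y\|.$$
Put $P=E-\sum_iE_i\in\cl C'$. The projections $\theta(E_i)$ are mutually orthogonal, so
$$\|Px\|^2=\|x\|^2-\sum_i\|E_ix\|^2\ge\|x\|^2-\|y\|^2>0.$$
Hence $0\neq\theta(P)\le\theta(E)$. Thus $\cl D\theta(P)y=\theta(P)\cl Dy\neq\{0\}$, and so
$\theta(P)y\neq0$.

By maximality, $\|\theta(F)y\|\le\|Fx\|$ for every projection $F\le P$ in $\cl C'$. For
$X\in\cl C'$, the spectral theorem shows that $PX^*XP$ is a norm limit of linear combinations of
such projections with nonnegative coefficients. Therefore
$$\|\theta(XP)y\|^2=\langle\theta(PX^*XP)y,y\rangle\le\langle PX^*XPx,x\rangle=\|XPx\|^2.$$
So there is a contraction $T\in B(H_1,H_2)$ which vanishes on $(\cl C'Px)^\bot$ and satisfies
$$T(XPx)=\theta(XP)y\qquad\text{for all }X\in\cl C'.$$
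For $Z\in\cl C'$ the operators $TZ$ and $\theta(Z)T$ agree on $\cl C'Px$, and both vanish on
$(\cl C'Px)^\bot$, since this subspace is $\cl C'$-invariant. Hence $T\in\cl M_\theta$, and
$\langle TPx,y\rangle=\|\theta(P)y\|^2\neq0$. $\qquad\Box$

\medskip

The next fact is standard (see \cite[Theorem 1.1(i)]{ele}), and it too has a direct proof.

\begin{lemma}\label{3.2}
If $\cl M\subset B(H_1,H_2)$ is an essential TRO, then $I\in[\cl M\cl M^*]$.
\end{lemma}
\textbf{Proof} For a finite set $\cl F\subset\cl M$ put $C=c\sum_{T\in\cl F}TT^*$, where $c>0$ is
so small that $C\le I$. The operators $I-(I-C)^n$ lie in the algebra
$\mathrm{span}(\cl M\cl M^*)$ and increase strongly to the projection onto
$(\ker C)^\bot=\overline{\mathrm{span}}(\cl FH_1)$. These projections increase strongly to $I$ as
$\cl F$ increases. $\qquad\Box$

\begin{theorem}[{Eleftherakis \cite[Theorem 3.3]{ele}}]\label{3.3}
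For unital reflexive algebras $\cl A\subset B(H_1)$ and $\cl B\subset B(H_2)$ the following are
equivalent:

(i) $\cl A$ is TRO equivalent to $\cl B$.

(ii) There is a $*$ isomorphism $\theta:\Delta(\cl A)'\to\Delta(\cl B)'$ with
$\theta(\Lat{\cl A})=\Lat{\cl B}$.

For any $\theta$ as in (ii), the TRO $\cl M_\theta$ implements the equivalence.
\end{theorem}
\textbf{Proof} Proposition \ref{2.1} gives (i)$\Rightarrow$(ii).

Assume (ii) and let $\cl M=\cl M_\theta$, an essential TRO by Lemma \ref{3.1}. By (\ref{lat}),
every operator in $\cl M\cl A\cl M^*$ leaves invariant each projection in
$\theta(\Lat{\cl A})=\Lat{\cl B}$. Since $\cl B$ is reflexive, $[\cl M\cl A\cl M^*]\subset\cl B$.
By symmetry $[\cl M^*\cl B\cl M]\subset\cl A$, and hence
$$(\cl M\cl M^*)\,\cl B\,(\cl M\cl M^*)\subset\cl M\cl A\cl M^*.$$
By Lemma \ref{3.2} and separate $w^*$ continuity we may replace first the left factor
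$\cl M\cl M^*$ and then the right one by $I$, obtaining $\cl B\subset[\cl M\cl A\cl M^*]$. Thus
$\cl B=[\cl M\cl A\cl M^*]$, and by symmetry $\cl A=[\cl M^*\cl B\cl M]$. $\qquad\Box$

\begin{remark}\label{3.4}{\em
For unital reflexive algebras, two intermediate steps of the original proof
\cite[Proposition 2.8, Theorem 3.2]{ele} now appear as consequences. Let $\cl M$ satisfy
(\ref{tro}) and let $\theta$ be given by (\ref{int}).

(i) The TRO $\cl N=\cl M_\theta$ contains $\cl M$ and generates both diagonals. Indeed,
$\cl N\cl N^*$ is a selfadjoint subset of $\cl B$, while $\Delta(\cl B)\cl N\subset\cl N$ and
$I\in[\cl N\cl N^*]$. So $[\cl N\cl N^*]=\Delta(\cl B)$, and likewise
$[\cl N^*\cl N]=\Delta(\cl A)$.

(ii) For a projection $P\in\Delta(\cl A)'$, the range of $\theta(P)$ is the closed span of
$\theta(P)\cl MH_1=\cl MPH_1$. Thus on projections $\theta$ agrees with the subspace map of
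$\cl M$ in the sense of \cite{erd}.}
\end{remark}

\end{document}
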